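# Smoluchowski Dynamics of Strongly Coupled Order Parameters: Multiscale Analysis with Error Bounds Uniform in Time and System Size

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Smoluchowski equation is proved for any fixed number of linear order parameters (OPs) of an $N$-atom system in contact with a Langevin bath. The main hypothesis is a Poincaré inequality for the ensembles at fixed OP values. The friction is fixed, the coupling of the OPs to the other atoms need not be weak, and the potential need not be slowly varying or microscopically periodic in the OPs.

If $\varepsilon$ is the ratio of the atomic length scale to the range of the OPs, the $N$-atom density stays within $C\varepsilon^\alpha$ of the Smoluchowski prediction for all time. The constants $C$ and $\alpha>0$ do not depend on $N$. Eliminating the atomistic variables first gives a nonlocal Green–Kubo operator, with error $O(\varepsilon\log(1/\varepsilon))$. This operator is then replaced by a local, symmetric, uniformly elliptic diffusion tensor. The usual Green–Kubo tensor is shown to give error $O(\varepsilon\log(1/\varepsilon))$ whenever the solution it produces is uniformly smooth.

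**Keywords**: order parameters, multiscale analysis, coarse-graining, Smoluchowski equation, Green–Kubo formula, hypocoercivity, H-convergence

## I. Introduction

A virus or a ribosome changes shape over times far longer than all-atom simulation can reach. One therefore seeks a closed equation for a few slow OPs. Pankavich et al. [1] obtained one by formally expanding the Liouville equation in a small parameter. It is a Smoluchowski equation whose diffusion tensor is a velocity correlation (Green–Kubo) integral, as in Zwanzig's theory [2]. Their derivation has no error estimate, and its isothermal version does not model the bath. Here we model the bath by a Langevin thermostat and prove a Smoluchowski equation from static hypotheses. Three difficulties separate this result from earlier rigorous work.

*Strong Coupling* Legoll and Lelièvre [3] and later authors [4–6] close the OP dynamics by conditional averaging. Their errors are small when the coupling to the eliminated variables is weak compared with the relaxation rate of those variables. For underdamped dynamics with affine OPs, the entropy bound of Duong et al. [5] is proportional to the elapsed time and to the square of the coupling. Conditional averaging omits the friction exerted by the eliminated atoms, and Section IV.D shows that it can have an error of order one in our setting.

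*Absence of Structure* Diffusion approximations [7], including recent time-uniform ones [8], capture this friction when the coefficients have a prescribed slow–fast form. Other theorems assume a periodic microstructure [9] or large friction [10]. In a large biomolecule, the ensemble at fixed OPs may change irregularly each time the OPs move an atomic distance. Our hypotheses allow this.

*Nonlocality* Without such structure, the flux at one OP value depends on the gradient at nearby values. Limits of energies with vanishing interaction range are known to be local by compactness [11], which gives no rate. In numerical homogenization, Gallistl and Peterseim [12] replace a short-range kernel by a local tensor, subject to a criterion checked a posteriori. We obtain an algebraic rate with no such criterion. The error of a first local approximation is cancelled by weak oscillations of the diffusion tensor on many scales.

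Section II describes the ensembles and hypotheses, and Section III constructs the Green–Kubo operator. Section IV derives the Smoluchowski equation, with the main result in Theorem 1. Section V gives conclusions and limitations. The technical lemmas are proved in the appendices.

## II. Ensembles for the Atomistic Variables

*Isothermal Dynamics* Use mass-weighted coordinates $q=(x,y)$ and momenta $p$, with $k_BT=1$. The $M$ coordinates $x$ have period $1/\varepsilon$, where $0<\varepsilon\le1/2$. Each of the other $3N-M$ coordinates $y$ ranges over a line or a circle. The OPs are
$$\Phi=\varepsilon x\in\mathbb T=\mathbb R^M/\mathbb Z^M .$$
The potential $V$ is smooth, and $\rho_{eq}\propto e^{-|p|^2/2-V}$ is a probability density. Its average and $L^2$ norm are written $\langle\cdot\rangle$ and $\|\cdot\|_{eq}$. On $\mathbb T$, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to Lebesgue measure.

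With friction $\gamma>0$, the $N$-atom density $\rho=\rho_{eq}f$ obeys
$$\partial_tf=(\mathcal L-\Theta)f,\qquad \mathcal L=-p\cdot\nabla_q+\nabla V\cdot\nabla_p,\qquad \Theta=\gamma(p\cdot\nabla_p-\Delta_p).\tag{II.1}$$
The Liouville operator $\mathcal L$ is antisymmetric and reverses parity in $p$. The operator $\Theta$ equals $\gamma n$ on Hermite polynomials of degree $n$, so it is invertible on odd functions. The closures of $\pm\mathcal L-\Theta$ from $C_c^\infty$ generate contraction semigroups [13, Section 5.2]. Hence $f\in L^2$ is in the domain of the generator whenever $(\mathcal L-\Theta)f\in L^2$ as a distribution.

*Constrained Ensembles* Let $P$ denote the conditional average given $\Phi$. Let $\nu=e^{-F}$ be the equilibrium density of $\Phi$, and $\hat\rho=\rho_{eq}/\nu(\Phi)$ the constrained ensemble. We assume:

- **(H1)** $\nabla^2V\ge-K$.
- **(H2)** $P[(w-Pw)^2]\le\lambda^{-1}P|\nabla_yw|^2$ for functions $w(q)$.
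- **(H3)** $P[(b\cdot\nabla_xV)^2]\le\kappa^2|b|^2$ for $b\in\mathbb R^M$.
- **(H4)** $\Lambda^{-1}\le\nu\le\Lambda$.

Hypothesis (H2) says that no slow variable has been omitted from the OPs. The constants $K,\lambda,\kappa,\Lambda$ are arbitrary positive numbers. Unless stated otherwise, $C$ and $\alpha$ denote positive constants that depend only on $M,\gamma,K,\lambda,\kappa,\Lambda$ and may change from line to line.

By (H3) and (H4) one may differentiate weakly under the $y$ integral. This gives
$$|\nabla_x\ln\nu|\le\kappa,\qquad \nabla_xPw=P\nabla_xw-P[(w-Pw)\nabla_xV].\tag{II.2}$$
In particular, $P$ is bounded on the Sobolev space $H^1$ of the configurational equilibrium measure.

*An Unstructured Example* Let $V=|y|^2/2+U(x,y)$. Suppose that $\nabla^2U$, $\nabla_xU$ and the oscillation of $U$ in $x$ are bounded, and that $\nabla_y^2U\ge-1/2$. All four hypotheses then hold, (H2) by uniform convexity. The dependence of $U$ on $x$ is otherwise arbitrary.

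## III. OPs and Their Green–Kubo Operator

The OPs of [1] are mass-weighted linear combinations of atomic positions. After orthonormalization they have the form $\Phi=\varepsilon x$, with $\varepsilon$ proportional to the inverse square root of the total mass. Thus $d\Phi/dt=\varepsilon\Pi$, where $\Pi$ is the momentum conjugate to $x$.

Let $\mathcal T$ consist of the functions $w_c+u(\Phi)$, with $w_c\in C_c^\infty$ even in $p$ and $u\in H^1(\mathbb T)$. For an operator $\mathcal A$ on vector fields $X\in L^2(\mathbb T;\mathbb R^M)$, write $\mathcal A[X]=(X,\mathcal AX)$. Quadratic forms are extended to complex arguments as Hermitian forms. Define
$$\begin{aligned}\mathcal E(w,X)&=\|\Theta^{1/2}w\|_{eq}^2+\|\Theta^{-1/2}(\Pi\cdot X(\Phi)-\mathcal Lw)\|_{eq}^2,\\ \mathcal D[X]&=\inf\{\mathcal E(w,X):w\in\mathcal T,\ Pw=0\}.\end{aligned}\tag{III.1}$$
This is an even-parity variational principle of the kind used in transport theory [14]. Formally, $\mathcal D[X]$ is the time integral of the autocorrelation of $\Pi\cdot X$ under Zwanzig's projected dynamics. Only the definition (III.1) is used below.

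**Lemma 1** (Appendix A). *If $w\in\mathcal T$ and $Pw=0$, then*
$$\|w\|_{eq}^2+(X,(1-\varepsilon^2\Delta)^{-1}X)\le C\,\mathcal E(w,X).$$

It follows that $\mathcal D$ is a bounded self-adjoint operator and that, for real Lipschitz $\theta$ on $\mathbb T$,
$$C^{-1}(1-\varepsilon^2\Delta)^{-1}\le\mathcal D\le\nu/\gamma,\qquad \mathcal D[e^{i\theta}X]\le(1+C\varepsilon\operatorname{Lip}\theta)^2\,\mathcal D[X].\tag{III.2}$$
The upper bound on $\mathcal D$ comes from $w=0$. For the last inequality, multiply $(w,X)$ by $e^{i\theta}$, first with $\theta$ smooth. The only new term in (III.1) is $i\varepsilon e^{i\theta}w\,\Pi\cdot\nabla\theta$. Gaussian integration by parts gives $\|w\Pi\|_{eq}\le C(\|w\|_{eq}+\|\nabla_pw\|_{eq})$, and this is at most $C\mathcal E^{1/2}$ by Lemma 1.

## IV. Multiscale Theory of OP Kinetics

Call a real, bounded, positive operator $\mathcal A$ on vector fields a *medium*. Its Green operator on mean-zero functions is defined by
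$$(g,G(\mathcal A)g)=\sup_{u\in H^1(\mathbb T)}\{2(g,u)-\mathcal A[\nabla u]\}.\tag{IV.1}$$

### A. The Nonlocal Closure

On functions of $\Phi$ with $\langle g\rangle=0$, define $\mathcal G$ by $\langle g\,\mathcal Gg\rangle=(\nu g,G(\mathcal D)\nu g)$. By (III.2), $\mathcal G$ is bounded and injective. Put $\mathcal K=\mathcal G^{-1}\ge C^{-1}$, extended by zero on constants. This operator realizes $-\nu^{-1}\operatorname{div}\mathcal D\nabla$. Duality in (IV.1) gives $\|\mathcal K^{1/2}u\|_{eq}^2\le\mathcal D[\nabla u]$.

For $f\in\mathcal T$ let
$$E(f)=\mathcal E(f,0)=\mathcal E(f-Pf,\varepsilon\nabla Pf).$$
Lemma 1 gives $\|f-Pf\|_{eq}^2\le CE(f)$, and also $\|f\|_{eq}^2\le C\varepsilon^{-2}E(f)$ if $\langle f\rangle=0$. Distributional derivatives are closed, so the completion of the mean-zero part of $\mathcal T$ under $E$ embeds in $L^2(\rho_{eq})$.

Let $f_g$ minimize $E(f)-2\varepsilon^2\langle gf\rangle$ in this completion. Minimizing first at fixed $Pf$ shows that $E(f_g)=\varepsilon^2\langle g\,\mathcal Gg\rangle$ and, by polarization, that $Pf_g=\mathcal Gg$. The Euler–Lagrange equation is $\Theta f_g-\mathcal L\Theta^{-1}\mathcal Lf_g=\varepsilon^2g$. Therefore $\mathcal Cg=f_g+\Theta^{-1}\mathcal Lf_g$ satisfies
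$$(\Theta-\mathcal L)\mathcal Cg=\varepsilon^2g,\qquad\|(\mathcal C-\mathcal G)g\|_{eq}\le C\varepsilon\|\mathcal G^{1/2}g\|_{eq}.\tag{IV.2}$$

Let $u$ have mean zero and lie in the spectral subspace $\mathcal K\le\varepsilon^{-2}$. Put $\tau=\varepsilon^2t$ and $u_\tau=e^{-\tau\mathcal K}u$. By (IV.2), the function $\mathcal C\mathcal Ku_\tau$ is within $C\varepsilon\|\mathcal K^{1/2}u\|_{eq}$ of $u_\tau$. It solves (II.1) up to the residual $-\varepsilon^2(\mathcal C-\mathcal G)\mathcal K^2u_\tau$. The time integral of the norm of this residual is at most
$$C\varepsilon\|\mathcal K^{1/2}u\|_{eq}\int_0^\infty\sup_{C^{-1}\le k\le\varepsilon^{-2}}ke^{-\tau k}\,d\tau\le C\varepsilon\log(1/\varepsilon)\,\|\mathcal K^{1/2}u\|_{eq}.$$
For general $u\in H^1$, the component with $\mathcal K>\varepsilon^{-2}$ has norm at most $\varepsilon\|\mathcal K^{1/2}u\|_{eq}$. Duhamel's formula and contractivity now give
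$$\sup_{t\ge0}\big\|e^{t(\mathcal L-\Theta)}u-e^{-\varepsilon^2t\mathcal K}u\big\|_{eq}\le C\varepsilon\log(1/\varepsilon)\,\|\nabla u\|.\tag{IV.3}$$

### B. Construction of a Local Tensor

A medium has *range at most $h$* if $(X,\mathcal AX')=0$ whenever the supports of $X$ and $X'$ are more than $h$ apart. Let $\mathcal M(a,h)$ be the set of such media with $a^{-1}\le\mathcal A\le a$. Symmetric matrix fields have range zero. Decomposing into cubes of side comparable to $h$ gives
$$\|[\mathcal A,\chi]\|\le C_M\,a\,h\operatorname{Lip}\chi\qquad(\mathcal A\in\mathcal M(a,h)).\tag{IV.4}$$
For a real function $s$, write $\mathcal A_s=e^{s/2}\mathcal Ae^{s/2}$.

Call $\mathcal A$ *$\ell$-regular* with constant $a$ if
$$a^{-1}(1-\ell^2\Delta)^{-1}\le\mathcal A\le a,\qquad\mathcal A[e^{i\xi\cdot\varphi}X]\le(1+a\ell|\xi|)\mathcal A[X]$$
for all $\xi\in2\pi\mathbb Z^M$ with $\ell|\xi|\le1$. By (III.2), $\mathcal D$ is $\varepsilon$-regular. By (IV.4), members of $\mathcal M(a,h)$ are $\ell$-regular for $\ell\ge h$, with a constant depending on $a$ and $M$. In the next three lemmas, $C$ and $\alpha$ depend only on $a$ and $M$.

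**Lemma 2** (Appendix B). *Let $0<\ell,h\le1/2$. There are a smoothing $\mathcal A\mapsto\mathcal A^\sharp$ at scale $\ell$ and a linear truncation $\mathcal A\mapsto\mathcal A^{(h)}$. The truncation has range at most $h$ and preserves constant upper and lower bounds. If $\mathcal A$ is $\ell$-regular, then:*

1. $C^{-1}\le\mathcal A^\sharp\le C$;
2. $\|(\mathcal A^\sharp)^{(h)}-\mathcal A^\sharp\|\le C\ell/h$;
3. $\|G((\mathcal A^\sharp)_s)-G(\mathcal A_s)\|\le C\ell(1+\operatorname{Lip}s)$ *if $|s|\le1$ and $\ell\operatorname{Lip}s\le1$.*

**Lemma 3** (Appendix C). *Given $a$ and $\delta>0$, there is $\eta>0$ with the following property. Suppose $1/\ell$ is an integer, $\ell\le\eta$, $0<h\le\eta\ell$ and $\mathcal A\in\mathcal M(a,h)$. Then some symmetric matrix field $B$ with $a^{-1}\le B\le a$ satisfies $\|\mathcal A^\sharp-B^\sharp\|\le\delta$.*

**Lemma 4** (Appendix D). *Given $a$, there is $\delta>0$ with the following property. If $\mathcal A^0,\mathcal A^1\in\mathcal M(a,h)$, $0<h\le1$ and $\|\mathcal A^1-\mathcal A^0\|\le\delta$, then some smooth $s$ satisfies*
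$$|s|\le1,\qquad\operatorname{Lip}s\le C/h,\qquad\|G(\mathcal A^1_s)-G(\mathcal A^0)\|\le Ch^\alpha .$$

Lemma 4 is the step that turns a small fixed error into a power of $h$.

To combine the lemmas, note that $\|G(\mathcal A)-G(\mathcal A')\|\le C\|\mathcal A-\mathcal A'\|$ for media bounded below by $C^{-1}$. Take $\varepsilon$ small and proceed as follows.

1. Smooth $\mathcal D$ at scale $\varepsilon$ and truncate it at range $\varepsilon^{1/2}$. This gives $\mathcal A\in\mathcal M(a_1,\varepsilon^{1/2})$ with $a_1\le C$ and $\|G(\mathcal A)-G(\mathcal D)\|\le C\varepsilon^{1/2}$.
2. Let $a_2$ be the bound that Lemma 2(1) gives for members of $\mathcal M(a_1,\ell)$. Take $\delta$ from Lemma 4 for $a_2$. Lemma 3, with $\ell$ a large multiple of $\varepsilon^{1/2}$, gives a matrix field $B$ with $\|\mathcal A^\sharp-B^\sharp\|\le\delta$.
3. Truncate $\mathcal A^\sharp$ and $B^\sharp$ at range $\varepsilon^{1/4}$, obtaining $\mathcal A^0$ and $\mathcal A^1$. They differ by at most $\delta$. Lemma 4 gives $s$, and $\ell\operatorname{Lip}s\le C\varepsilon^{1/4}$.

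Consecutive media in the list
$$\mathcal D,\quad\mathcal A,\quad\mathcal A^\sharp,\quad\mathcal A^0,\quad\mathcal A^1_s,\quad(B^\sharp)_s,\quad e^sB$$
then have Green operators within $C\varepsilon^\alpha$ of each other.

Let $D$ be a sufficiently fine mollification of $e^sB/\nu$. Green operators of uniformly elliptic matrix fields converge in norm when the fields converge boundedly almost everywhere. Hence
$$C^{-1}\le D\le C,\qquad\|G(\mathcal D)-G(\nu D)\|\le C\varepsilon^\alpha.\tag{IV.5}$$
If $\varepsilon$ is not small, (IV.5) holds with $D=I$.

### C. The Smoluchowski Equation

Let $\mathcal K_D=-\nu^{-1}\operatorname{div}\nu D\nabla$. By (IV.5), $\sigma=\|\mathcal G-\mathcal K_D^{-1}\|\le C\varepsilon^\alpha$ on mean-zero functions.

Take a mean-zero $u$ in the spectral subspace $\mathcal K_D\le\Omega$. Put $v=e^{-\tau\mathcal K_D}u$ and $\tilde v=\mathcal G\mathcal K_Dv$. Then
$$\|\tilde v-v\|_{eq}\le\sigma\Omega\|u\|_{eq},\qquad(\partial_\tau+\mathcal K)\tilde v=-(\mathcal G-\mathcal K_D^{-1})\mathcal K_D^2v.$$
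Since $\|\mathcal K_D^2v\|_{eq}\le\min(\Omega^2,\tau^{-2})\|u\|_{eq}$, Duhamel's formula gives $\|e^{-\tau\mathcal K}u-v\|_{eq}\le4\sigma\Omega\|u\|_{eq}$.

For general $u\in H^1$, the remaining spectral component has norm at most $C\Omega^{-1/2}\|\nabla u\|$. Choosing $\Omega=\sigma^{-2/3}$ and adding (IV.3) proves part (a) of the main result.

**Theorem 1.** *Assume (H1)–(H4). There are $C,\alpha>0$, depending only on $M,\gamma,K,\lambda,\kappa,\Lambda$, and a smooth symmetric tensor $D(\varphi)$ with $C^{-1}\le D\le C$, such that the equation*
$$\frac{\partial W}{\partial t}=\varepsilon^2\sum_{k,l=1}^M\frac{\partial}{\partial\varphi_k}\left\{D_{kl}\left[\frac{\partial}{\partial\varphi_l}+\frac{\partial F}{\partial\varphi_l}\right]W\right\}\tag{IV.6}$$
*has the following properties. The tensor does not depend on time or on the initial data.*

*(a) If $\rho(0)=\hat\rho\,W(0,\Phi)$ and $W(0)/\nu\in H^1$, then*
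$$\sup_{t\ge0}\left\|\frac{\rho(t)-\hat\rho\,W(t,\Phi)}{\rho_{eq}}\right\|_{eq}\le C\varepsilon^\alpha\left\|\nabla\frac{W(0)}{\nu}\right\|.\tag{IV.7}$$
*In particular, the same bound holds for the $L^1$ errors of the $N$-atom density and of the OP density.*

*(b) Let $\rho(0)=\rho_{eq}f_0$ be any probability density with $f_0\in L^2(\rho_{eq})$. Let $\varphi_t$ be the diffusion governed by (IV.6), started with the law of $\Phi_0$. For all $0\le t_1\le\dots\le t_n$,*
$$\Big|\mathbb E\prod_i\chi_i(\Phi_{t_i})-\mathbb E\prod_i\chi_i(\varphi_{t_i})\Big|\le C^n\varepsilon^\alpha\|f_0\|_{eq}\prod_i\|\chi_i\|_{W^{1,\infty}}.$$

To obtain (b), write the first expectation as $\langle f_0\,T_{t_1}\chi_1T_{t_2-t_1}\chi_2\cdots\chi_n\rangle$, where $T_t=e^{t(-\mathcal L-\Theta)}$. Reversing the momenta shows that the estimate behind (a) also holds for $T_t$. Replace the factors $T_t$ by $e^{-\varepsilon^2t\mathcal K_D}$ one at a time, starting from the right. Each replacement costs $C\varepsilon^\alpha$ times the $H^1$ norm of the function on which it acts. The bound follows because $T_t$ is a contraction and $e^{-\tau\mathcal K_D}$ is bounded on $H^1$ uniformly in $\tau$.

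### D. The Green–Kubo Tensor

The counterpart of the tensor in [1,2] is defined by $\nu D_{GK}b=\mathcal Db$ for constant vectors $b$. Apply (III.2) to small positive and negative multiples of $\theta$, differentiate at zero, and polarize. This gives
$$|(X',[\mathcal D,\theta]X)|\le C\varepsilon\operatorname{Lip}\theta\;\mathcal D[X]^{1/2}\mathcal D[X']^{1/2}.\tag{IV.8}$$

Suppose $v\in C^1([0,T];L^2)$ solves $\nu\partial_\tau v=\operatorname{div}\nu D_{GK}\nabla v$ and that $\nabla v$ is Lipschitz at each time. Subtract its conserved mean, and put $u_\tau=e^{-\tau\mathcal K}v(0)$. Let $\mathcal H$ be the completion of the mean-zero $H^1$ functions under $\mathcal D[\nabla\cdot]$. Let $\iota:\mathcal H\to L^2(\nu)$ be the natural map, so that $\mathcal G=\iota\iota^*$.

With $e_k$ the coordinate vectors, $\mathcal D\nabla v-\nu D_{GK}\nabla v=\sum_k[\mathcal D,\partial_kv]e_k$. By (IV.8), $-\iota^*\partial_\tau v=v+r$ with $\|r\|_{\mathcal H}\le C\varepsilon\|\nabla^2v\|_\infty$. The element $d=\iota^*\mathcal Ku_\tau-v$ satisfies $\iota d=u_\tau-v$. Hence
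$$\tfrac12\tfrac{d}{d\tau}\|u_\tau-v\|_{eq}^2=-\|d\|_{\mathcal H}^2+(r,d)_{\mathcal H}\le\tfrac14\|r\|_{\mathcal H}^2.$$
Together with (IV.3), this proves a kinetic analogue of the a posteriori estimate in [12].

**Theorem 2.** *Assume (H1)–(H4), let $v$ be as above, and let $f$ solve (II.1) with $f(0)=v(0)$. For $\varepsilon^2t\le T$, with $C$ independent of $T$,*
$$\|f(t)-v(\varepsilon^2t)\|_{eq}\le C\varepsilon\log(1/\varepsilon)\,\|\nabla v(0)\|+C\varepsilon\Big(\int_0^T\|\nabla^2v\|_\infty^2\,d\tau\Big)^{1/2}.\tag{IV.9}$$

As an example, take $V=-c\sum_{k\le M}\cos(x_k-y_k)+\frac12\sum_{k>M}y_k^2$ with $c>0$. Let $y_1,\dots,y_M$ have period $2\pi$, and let $1/\varepsilon\in2\pi\mathbb N$. The hypotheses hold with $\nu=1$. By translation invariance $D_{GK}$ is a constant positive matrix, so (IV.9) is uniform in time for smooth data.

Put $z=x_1-y_1$ and optimize over multiples of $w=\sin z$ in (III.1). The result is
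$$(D_{GK})_{11}\le\frac1\gamma\left(1-\frac{\langle\cos z\rangle^2}{2\langle\cos^2z\rangle}\right)<\frac1\gamma .$$
The conditional mean force vanishes, so the closure of [5] is free Langevin motion with diffusion coefficient $1/\gamma$. Its error at times of order $\varepsilon^{-2}$ does not tend to zero.

## V. Conclusions

Under (H1)–(H4), the OPs obey a Smoluchowski equation with an algebraic error that is uniform in time and in the number of atoms. Neither weak coupling nor a regular microstructure is required. The result covers joint laws at several times, and for these the atomistic variables need not start in constrained equilibrium.

The result has the following limitations.

- **The rate and the tensor.** The exponent $\alpha$ comes from a compactness argument, and its best value is not determined. The construction of $D$ is an existence proof. Theorem 2 gives a criterion under which the Green–Kubo formula suffices.
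- **The OPs.** They are linear, the constants depend on their number, and their free energy has bounded oscillation on a periodic domain.
- **The bath.** The isolated ensembles of [1] are not covered, and the theorem is false at $\gamma=0$. For $V=|y|^2/2$, the first Fourier mode of the OP density then decays as $e^{-2\pi^2\varepsilon^2t^2}$, long before any equation (IV.6) with bounded $D$ has acted.

## Appendix A: Coercivity at Fixed OPs

We prove Lemma 1. Testing against functions linear in $p$ and using Bochner's identity follows variational hypocoercivity [15,16]. An anisotropic test field handles the constraint $Pw=0$ at arbitrary coupling. In this appendix, norms are those of $L^2(\rho_{eq})$ and gradients are taken in $q$.

Let $\mathcal E=\mathcal E(w,X)$ and let $w_0$ be the momentum average of $w$, so that $\|w-w_0\|^2\le\mathcal E/\gamma$. For a smooth compactly supported field $Z(q)=(Z_x,Z_y)$, integration by parts gives
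$$\langle(\Pi\cdot X-\mathcal Lw)\,p\cdot Z\rangle=\langle\nabla w_0\cdot Z\rangle+\langle X\cdot Z_x\rangle-\langle(w-w_0)(p\otimes p-I):\nabla Z\rangle.$$
Put $\|Z\|_1^2=\|Z\|^2+\|\nabla Z\|^2$, with the Hilbert–Schmidt norm on matrices. We have $\Theta(p\cdot Z)=\gamma\,p\cdot Z$ and $\|(p\otimes p-I):\nabla Z\|^2\le2\|\nabla Z\|^2$. By density, for all $Z$ with $\|Z\|_1<\infty$,
$$|\langle\nabla w_0\cdot Z\rangle+\langle X\cdot Z_x\rangle|\le C\mathcal E^{1/2}\|Z\|_1.\tag{A.1}$$

By (II.2), $c=P\nabla_xw_0=P(w_0\nabla_xV)$, so $\|c\|\le\kappa\|w_0\|$. Taking $Z=(b(x),0)$ gives
$$|\langle(X+c)\cdot b\rangle|\le C\mathcal E^{1/2}\|b\|_1.\tag{A.2}$$
Combining (A.1) with (A.2) for $b=PZ_x$ removes $X$:
$$|\langle\nabla w_0\cdot Z\rangle-\langle c\cdot Z_x\rangle|\le C\mathcal E^{1/2}\|Z\|_1.\tag{A.3}$$

Let $\sigma=\min(1,\lambda/\kappa^2)$, and let $\Sigma$ be diagonal, equal to $\sigma$ on the $x$ coordinates and $1$ on the others. With $\nabla^*$ the adjoint of $\nabla$, solve
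$$(\lambda/4+\nabla^*\Sigma\nabla)\psi=w_0,\qquad Z=\Sigma\nabla\psi.$$
Because $Pw_0=0$, (H2) gives
$$\sigma\|\nabla_x\psi\|^2+\|\nabla_y\psi\|^2\le\langle w_0\psi\rangle\le\lambda^{-1/2}\|w_0\|\,\|\nabla_y\psi\|.$$
Thus $\langle w_0\psi\rangle\le\|w_0\|^2/\lambda$ and $\sigma\|\nabla_x\psi\|^2\le\|w_0\|^2/(4\lambda)$. It follows that
$$\langle\nabla w_0\cdot Z\rangle=\|w_0\|^2-\tfrac\lambda4\langle w_0\psi\rangle\ge\tfrac34\|w_0\|^2,\qquad|\langle c\cdot Z_x\rangle|\le\tfrac12\|w_0\|^2.$$

Bochner's identity and (H1) give
$$\|\Sigma^{1/2}\nabla^2\psi\,\Sigma^{1/2}\|^2\le\|\nabla^*\Sigma\nabla\psi\|^2+K\|Z\|^2\le C\|w_0\|^2.$$
The first inequality extends from $C_c^\infty$ because $\nabla^*\Sigma\nabla$ is essentially self-adjoint there. Hence $\|Z\|_1\le C\|w_0\|$, and (A.3) yields $\|w_0\|\le C\mathcal E^{1/2}$.

Finally, put $b=b'(\Phi)/\nu$ in (A.2). By (II.2), (H4) and the bound on $c$,
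$$|(X,b')|\le C\mathcal E^{1/2}(b',(1-\varepsilon^2\Delta)b')^{1/2}.$$
This is the required bound on $X$. No constant depends on $N$. ∎

## Appendix B: Smoothing and Truncation

We prove Lemma 2. Fix a smooth even probability density $\zeta$ supported in the unit ball. Let $S$ be convolution with $\ell^{-M}\zeta(\cdot/\ell)$, and let
$$TX(\varphi)=\int_0^1\!\!\int(\zeta*\zeta)(z)\,z\cdot X(\varphi-t\ell z)\,dz\,dt.$$
Then $\ell T\nabla u=u-S^2u$.

Let $m$ be a complex function with $1/2\le|m|\le2$ and $\ell\operatorname{Lip}m\le1$. For $w\in H^1(\mathbb T)$ put $Y=SX+\nabla w$ and
$$\begin{aligned}\mathcal F_m(X,w)&=\mathcal A[mY]+\|m(X-SY)\|^2+\|m(TX-Sw/\ell)\|^2,\\ \mathcal A^\sharp[X]&=\inf_w\mathcal F_1(X,w).\end{aligned}\tag{B.1}$$

*Bounds* Write $\|Y\|_-^2=(Y,(1-\ell^2\Delta)^{-1}Y)$. By duality, multiplication by $1/m$ is bounded in this norm. Hence $\|Y\|_-^2\le C\mathcal A[mY]$. Fourier series give $\|SY\|\le C\|Y\|_-$ and $\|w\|\le C\|Sw\|+C\ell\|\nabla w\|_-$. Therefore
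$$\|X\|^2+\ell^{-2}\|w\|^2\le C\mathcal F_m(X,w),\qquad\mathcal F_m(X,0)\le C\|X\|^2.\tag{B.2}$$
This proves (1).

The commutators of $m$ with $S$, $T$ and $\ell\nabla S$ have norm at most $C\ell\operatorname{Lip}m$. Consequently
$$|\mathcal F_1(mX,mw)^{1/2}-\mathcal F_m(X,w)^{1/2}|\le C(\ell\|X\|+\|w\|)\operatorname{Lip}m.$$
By (B.2), near-minimizers on either side have $\|w\|\le C\ell\|X\|$. Thus
$$\big|\mathcal A^\sharp[mX]-\inf_w\mathcal F_m(X,w)\big|\le C\ell\operatorname{Lip}m\,\|X\|^2.\tag{B.3}$$

*Truncation* Take $m=e^{\pm i\xi\cdot\varphi}$ in (B.3) and use $\ell$-regularity. This gives $\|e^{-i\xi\cdot\varphi}\mathcal A^\sharp e^{i\xi\cdot\varphi}-\mathcal A^\sharp\|\le C\ell|\xi|$, the case $\ell|\xi|>1$ being trivial.

Let $c_\xi$ be the Fourier coefficients of $k(\varphi)=(\zeta*\zeta)(2\varphi/h)/(\zeta*\zeta)(0)$. They are even and nonnegative, they sum to one, and $\sum c_\xi|\xi|^2\le Ch^{-2}$. Define
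$$\mathcal A^{(h)}=\sum_\xi c_\xi\,e^{-i\xi\cdot\varphi}\mathcal Ae^{i\xi\cdot\varphi}.\tag{B.4}$$
This multiplies the kernel of $\mathcal A$ by $k(\varphi-\varphi')$, so the range is at most $h$. It is an average of unitary conjugations, so it preserves constant bounds. Statement (2) follows from $\sum c_\xi|\xi|\le C/h$.

*Green Operators* Take $m=e^{s/2}$. The substitution $f=Su+w$, $v=u-Sf$ is a bijection of $H^1\times H^1$, and
$$\mathcal F_m(\nabla u,w)=\mathcal A_s[\nabla f]+\|m\nabla v\|^2+\ell^{-2}\|mv\|^2.$$
Since $u=Sf+v$, the supremum in (IV.1) splits. The Green operator of $\inf_w\mathcal F_m$ is therefore $SG(\mathcal A_s)S+O(\ell^2)$.

Moreover $G(\mathcal A_s)\le C((-\Delta)^{-1}+\ell^2)$, so $\|(1-S)G(\mathcal A_s)^{1/2}\|\le C\ell$. Together with (B.3), this proves (3). ∎

## Appendix C: Limits of Media with Vanishing Range

We adapt the H-convergence argument of Murat and Tartar [17]. Their div–curl lemma states the following. If $X_n\rightharpoonup X$ and $j_n\rightharpoonup j$ in $L^2_{loc}$, and $\operatorname{curl}X_n$ and $\operatorname{div}j_n$ are precompact in $H^{-1}_{loc}$, then $X_n\cdot j_n\to X\cdot j$ as distributions.

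Let $\mathcal A_n\in\mathcal M(a,h_n)$ with $h_n\to0$, on tori whose fundamental cubes exhaust $\mathbb R^M$. Call $X_n$ *admissible* on a bounded open set $O$ if $X_n\rightharpoonup X$ in $L^2(O)$, and $\operatorname{curl}X_n$ and $\operatorname{div}\mathcal A_nX_n$ are precompact in $H^{-1}_{loc}(O)$.

**Lemma 5.** *There are a subsequence and a measurable symmetric field $A$, with $a^{-1}\le A\le a$, such that every sequence admissible along a further subsequence satisfies*
$$\mathcal A_nX_n\rightharpoonup AX\ \text{ in }L^2_{loc}(O),\qquad\limsup\|\chi X_n\|\le a\|\chi X\|\quad(\chi\in C_c^\infty(O)).\tag{C.1}$$

*Proof.* Let $X_n,X_n'$ be admissible, and let $j,j'$ be subsequential weak limits of their fluxes. By (IV.4), $\mathcal A_n$ commutes with cutoffs in the limit. The div–curl lemma therefore gives
$$X\cdot j'=X'\cdot j,\qquad\lim\mathcal A_n[\chi X_n]=\int\chi^2X\cdot j.\tag{C.2}$$
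Lower semicontinuity gives $X\cdot j\ge a^{-1}\max(|X|^2,|j|^2)$ almost everywhere.

On a fixed ball, the Dirichlet solution operators $H^{-1}\to H_0^1$ are uniformly bounded and coercive. A subsequence converges weakly to a coercive, hence invertible, operator. Every $H_0^1$ function is thus a weak limit of solutions with a fixed source. In particular, on a smaller ball there are admissible sequences with limits $e_i$. Define $Ae_i$ as their limiting fluxes.

The first identity in (C.2) shows that $A$ is symmetric and that $j=AX$ for every admissible sequence. The remaining bounds follow from the second identity and the inequality after it. A diagonal argument over balls completes the proof. ∎

Two further facts are used. First, by Rellich's theorem, the Dirichlet Green operators $G^Q(\mathcal A_n)$ on a cube $Q$ converge to $G^Q(A)$ in the $L^2$ operator norm. Second, a curl-free $X\in L^2(\mathbb R^M)$ with $\operatorname{div}AX=0$ vanishes, because $X$ is an $L^2$ limit of gradients of test functions.

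*Proof of Lemma 3.* On each grid cube $Q$ of side $\ell$, choose $B$ so that $\ell^{-2}\|G^Q(\mathcal A)-G^Q(B)\|$ is within $h/\ell$ of its infimum over symmetric fields with bounds $a^{-1},a$. Suppose that $\|\mathcal A_n^\sharp-B_n^\sharp\|>\delta$ along a sequence with $\ell\to0$ and $h/\ell\to0$. Rescale so that $\ell=1$.

By Lemma 2(2), truncating this difference at a large fixed range changes it by at most $\delta/2$. The truncated operator couples only adjacent cubes of a fixed size, so one of its blocks has norm at least $3^{-M}\delta/2$. In view of (B.4), there are real unit fields $X_n$, with supports of bounded diameter, such that
$$|\mathcal A_n^\sharp[X_n]-B_n^\sharp[X_n]|\ge3^{-M}\delta/4.\tag{C.3}$$
After integer translations and extraction, the supports lie in a fixed ball, $X_n\rightharpoonup X$, and $\mathcal A_n,B_n$ have limits $A,A'$ as in Lemma 5.

On each unit cube the field $A$ is a competitor for $B_n$, so $G^Q(A')=G^Q(A)$. The Dirichlet forms of $A$ and $A'$ therefore agree. Since both fields are symmetric, $A=A'$.

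Let $w_n$ be the minimizer in (B.1) for $\mathcal A_n^\sharp[X_n]$. It is bounded in $H^1$. The field $Y_n=SX_n+\nabla w_n$ has curl bounded in $L^2$, and the Euler–Lagrange equation bounds $\operatorname{div}\mathcal A_nY_n$ in $L^2$. By (C.1), any weak limit of $w_n$ solves the Euler–Lagrange equation for $A$ and $X$ on $\mathbb R^M$. That equation has a unique solution in $H^1$.

Testing the equation for $w_n$ against $w_n$ gives
$$\mathcal A_n^\sharp[X_n]=(SX_n,\mathcal A_nY_n)+(X_n-S^2X_n,X_n-SY_n)+(TX_n,TX_n-Sw_n).$$
The fields $SX_n$, $S^2X_n$ and $TX_n$ converge strongly and have supports in a fixed ball. Hence $\mathcal A_n^\sharp[X_n]-\|X_n\|^2$ converges to a number determined by $A$ and $X$. The same argument gives the same number for $B_n$, contradicting (C.3). ∎

## Appendix D: Cancelling the Error on Successive Scales

A weak oscillation of a conductivity changes its effective tensor at second order, in a direction set by the wave vector [17]. We use this effect in a compactness iteration of the kind introduced by Avellaneda and Lin [18].

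*Response to a Modulation* Let $\mathcal U=\{u\in H^1:\operatorname{div}\mathcal A\nabla u\in L^2\}$. For $u\in\mathcal U$ put $g=-\operatorname{div}\mathcal A\nabla u$. For a real function $\eta$, the first two derivatives of $(g,G(\mathcal A_{t\eta})g)$ at $t=0$ are
$$J_\eta(u)=-\mathcal A'[\nabla u],\qquad I_\eta(u)=-\mathcal A''[\nabla u]+2(\mathcal A'\nabla u,\nabla w).\tag{D.1}$$
Here $\mathcal A'=(\eta\mathcal A+\mathcal A\eta)/2$, $\mathcal A''=(\eta^2\mathcal A+2\eta\mathcal A\eta+\mathcal A\eta^2)/4$, and $w$ solves $\operatorname{div}\mathcal A\nabla w=\operatorname{div}\mathcal A'\nabla u$.

Fix a countable family of real functions $\chi\in C_c^\infty((0,1)^M)$ with $|\chi|\le1$, dense in $L^2$ among functions bounded by one. Enumerate the functions $\chi e^{ik\cdot\varphi}$, $k\in\mathbb Z^M$, as $\omega_1,\omega_2,\dots$. For a cube $Q$ of side $r$, let $\omega_{Q,j}$ be their copies rescaled to $Q$. With $3Q$ the concentric triple cube, put
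$$N_Q(u)=\int_{3Q}\big(|\nabla u|^2+r^2|\operatorname{div}\mathcal A\nabla u|^2\big).$$

**Lemma 6.** *Given $a$, the following holds for all large integers $R$. Let $Q$ have side $r\le1/R$, let $\mathcal A\in\mathcal M(a,r/R)$, and divide $Q$ into cubes $Q'$ of side $r/R$.*

1. *$N_{Q'}\le\frac12N_Q$ on $\mathcal U$.*
2. *Let $B_{Q'}$ be quadratic forms on $\mathcal U$ with $|B_{Q'}|\le N_{Q'}$, and let $\theta_1,\dots,\theta_R$ be any phases. There are $m_j\in[0,R]$ and $b_j\in[-R,R]$ such that, on $\mathcal U$,*
$$\Big|\sum_{Q'}B_{Q'}+\sum_{j\le R}\Big(b_jJ_{\operatorname{Re}\omega_{Q,j}}+\tfrac12m_jI_{\operatorname{Re}(e^{i\theta_j}\omega_{Q,j})}\Big)\Big|\le\tfrac12N_Q.\tag{D.2}$$

*Proof.* Suppose there are counterexamples with $R\to\infty$, and rescale $Q$ to the unit cube. Extract a limit $A$ by Lemma 5, and limits of all the phases. Any sequence with $N_Q(u_R)\le1$ has a subsequence whose gradients are admissible on $3Q$. Its limit $u$ satisfies $N_Q(u)\le1$ for the medium $A$.

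For (1), the offending cubes $Q'$ shrink to a point along a subsequence. Using (C.1) with small cutoffs around that point gives $N_{Q'}(u_R)\to0$, a contradiction. We prove (2) in four steps.

*Step 1: the limit of $\sum B_{Q'}$.* Consider sequences $u_R\in\mathcal U$ with admissible gradients and with $R^{-1}\operatorname{div}\mathcal A_R\nabla u_R\to0$ in $L^2(3Q)$. They form a linear space.

This space contains sequences $\psi^i_R$ whose gradients tend weakly to $e_i$ on $3Q$. To construct them, take a cutoff $\chi=1$ on $3Q$ and solve $\operatorname{div}\mathcal A_R\nabla\psi_R^i=\operatorname{div}j_R$. Here $j_R$ is $A\nabla(\chi\varphi_i)$ mollified at scale $R^{-1/2}$. The source has $L^2$ norm $O(R^{1/2})$, and uniqueness on $\mathbb R^M$ identifies the limit.

For two sequences in this space, place the mass $B_{Q'}(u_R,v_R)$ at the center of each $Q'$. By Cauchy–Schwarz and (C.1), any weak limit of these measures has variation at most $C\|\nabla u\|_{L^2(O)}\|\nabla v\|_{L^2(O)}$ on each cube $O$. It therefore has a density $\beta(u,v)$ with $|\beta(u,v)|\le C|\nabla u||\nabla v|$.

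Fix a subsequence defining the bounded symmetric field $H_{il}=\beta(\psi^i,\psi^l)$. For every rational vector $\xi$, bilinearity gives
$$|\beta(u,u)-\xi\cdot H\xi|\le C|\nabla u-\xi|\,|\nabla u+\xi|\quad\text{a.e.}$$
Thus $\sum B_{Q'}(u_R)\to\int_QX\cdot HX$, where $X=\nabla u$.

*Step 2: the limits of $J$ and $I$.* Let $N_Q(u_R)\le1$. In (D.1), $\mathcal A_R'\nabla u_R=\eta\mathcal A_R\nabla u_R+o(1)$ in $L^2$. Hence $\nabla w_R$ is bounded in $L^2$ and, after extraction, admissible on every ball. Lemma 5 and the div–curl lemma give the limits
$$J_\eta=-\int\eta\,X\cdot AX,\qquad I_\eta=-\int\eta^2X\cdot AX+2\int\nabla w\cdot A\nabla w.$$
Here $\nabla w$ is the $A$-orthogonal projection of $\eta X$ onto curl-free fields in $L^2(\mathbb R^M)$.

Now take $\eta=\chi\cos(nk\cdot\varphi+\theta)$ with $k\ne0$ and $n\to\infty$. Decompose
$$\chi X=ck+A^{-1}Z,\qquad c=\chi\,\frac{k\cdot AX}{k\cdot Ak},\qquad Z\cdot k=0.$$
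After multiplication by the cosine, $ck$ is within $o(1)$ of a gradient and $Z$ is within $o(1)$ of a divergence-free field. For smooth compactly supported $c$ and $Z\perp k$, this follows by integrating the cosine. The general case follows by density. Hence, uniformly in $\theta$,
$$I_\eta\to\int\chi^2\Big[\frac{(k\cdot AX)^2}{k\cdot Ak}-\frac12X\cdot AX\Big].\tag{D.3}$$

*Step 3: cancellation in the limit.* Choose a constant $c_0$ with $c_0A-H\ge I$. The matrices $A^{-1}(c_0A-H)A^{-1}$ lie in a compact set of positive definite matrices. Such a set lies in the cone generated by finitely many $k\otimes k$ with $k\in\mathbb Z^M\setminus\{0\}$ [19]. Choosing the coefficients of least norm, we obtain
$$c_0A-H=\sum_k\mu_k\,Ak\otimes Ak$$
with bounded measurable $\mu_k\ge0$.

Choose constants $m_k\ge0$ and $b_0$, and measurable functions $\chi_k,\chi_0$ bounded by one, so that
$$\tfrac12m_k\chi_k^2=\mu_k\,k\cdot Ak,\qquad b_0\chi_0=c_0-\tfrac14\sum_km_k\chi_k^2.$$
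With $I_k$ denoting the right side of (D.3) for $(\chi_k,k)$, the form $\int X\cdot HX+b_0J_{\chi_0}+\frac12\sum m_kI_k$ vanishes identically.

*Step 4: return to finite $R$.* The set $\{\nabla u|_Q:N_Q(u)\le1\}$ for the medium $A$ is precompact in $L^2(Q)$, by the Caccioppoli inequality and Rellich's theorem. Uniformly bounded quadratic forms that converge pointwise therefore converge uniformly on it.

Approximate $\chi_k$ and $\chi_0$ from the countable family, and then take $n$ large. This gives finitely many coefficients $m_j,b_j$ for which the limit of the left side of (D.2) is at most $1/4$ on that set.

These coefficients are permitted once $R$ is large. Failure of (D.2) gives $u_R$ with $N_Q(u_R)=1$ and left side greater than $1/2$. Steps 1 and 2 then give a contradiction. ∎

*Proof of Lemma 4.* Fix $R$ from Lemma 6 for the constant $3a$, and set $\delta=1/(147R^3)$. Let $n$ be the largest integer with $R^{-2n-1}\ge h$. We may assume $n\ge1$, since otherwise $s=0$ suffices. Grid cubes of side $R^{-k}$ are said to have level $k$.

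Consider the media
$$\mathcal A=\big((1-\tau)\mathcal A^0+\tau\mathcal A^1\big)_s,\qquad s=\sum_{k=n}^{2n}\ \sum_{Q\text{ of level }k}\ \sum_{j\le R}\operatorname{Re}\big[(z_{Q,j}+c_{Q,j})\,\omega_{Q,j}\big],$$
with $z_{Q,j}\in\mathbb C$ and $c_{Q,j}\in\mathbb R$. Starting from $s=0$, we increase $\tau$ from $0$ to $1$ in steps $\Delta\tau$, and adjust $s$ so that $G(\mathcal A)$ hardly changes.

*Choice of rates.* Suppose $|s|\le1$ at the current step, so that $\mathcal A\in\mathcal M(3a,h)$. For $u=G(\mathcal A)g$, the $\tau$ derivative of $(g,G(\mathcal A)g)$ is
$$B(u)=-\sum_{Q'\text{ of level }2n+1}\big(1_{Q'}e^{s/2}\nabla u,\ (\mathcal A^1-\mathcal A^0)e^{s/2}\nabla u\big).$$
Each summand is bounded by $3\delta N_{Q'}(u)$.

Choose each $e^{i\theta_{Q,j}}$ perpendicular to $z_{Q,j}$ in the plane. Apply Lemma 6(2) in every cube of level $2n$. Apply it again to the resulting remainders at level $2n-1$, and continue through level $n$. The remainders are halved each time. We obtain rates, independent of $g$, with
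$$m_{Q,j},\ |b_{Q,j}|\le3\delta R\,2^{k-2n}\quad\text{at level }k,\tag{D.4}$$
$$\Big|B(u)+\sum_{Q,j}\big(b_{Q,j}J+\tfrac12m_{Q,j}I\big)(u)\Big|\le C2^{-n}\|g\|^2,\tag{D.5}$$
where $J$ and $I$ have the arguments shown in (D.2).

*The random step.* With independent fair signs, set
$$c_{Q,j}\to c_{Q,j}+b_{Q,j}\Delta\tau,\qquad z_{Q,j}\to z_{Q,j}\pm e^{i\theta_{Q,j}}\sqrt{m_{Q,j}\Delta\tau}.$$
Perpendicular steps, familiar from balancing games [20], increase $|z_{Q,j}|^2$ by exactly $m_{Q,j}\Delta\tau$ for either sign. By (D.4), for every outcome and all $\tau\le1$,
$$|s|\le2R\sqrt{3\delta R}\,\sum_{i\ge0}2^{-i/2}\le1,\qquad\operatorname{Lip}s\le CR^{2n}\le C/h.$$
The construction therefore continues to $\tau=1$.

*Change of the Green operator.* The quantity $(g,G(\mathcal A)g)$ is a smooth function of finitely many bounded variables. By Taylor's formula and (D.5), its conditional mean increment has modulus at most $C2^{-n}\|g\|^2\Delta\tau+O(\Delta\tau^{3/2})$. The constant in the last term may depend on $h$ and $g$.

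Iterating Lemma 6(1) gives $N_Q(u)\le C2^{-n}\|g\|^2$ at all levels used. Also $\sum_QN_Q(u)\le C\|g\|^2$ at each level, and $|J_\eta|\le CN_Q$ if $|\eta|\le1$ and $\eta$ is supported in $Q$. Up to $O(\Delta\tau^{3/2})$, the conditional variance of an increment is therefore at most
$$C\Delta\tau\sum_{Q,j}m_{Q,j}N_Q(u)^2\le C2^{-n}\|g\|^4\Delta\tau.$$
Martingale increments are orthogonal. For any finite set of sources $g$ and small enough $\Delta\tau$, the final $s$ thus satisfies
$$\mathbb E\,\big|(g,[G(\mathcal A^1_s)-G(\mathcal A^0)]g)\big|\le C2^{-n/2}\|g\|^2.$$

Polarize, and sum over the $O(L^{2M})$ pairs of real Fourier modes of frequency at most $L$. For some outcome, the difference of the Green operators compressed to these modes has norm at most $CL^{2M}2^{-n/2}$. Both operators map $L^2$ boundedly into $H^1$, so the other modes contribute at most $C/L$.

Taking $L=2^{n/(4M+2)}$ proves the lemma with $\alpha=\ln2/((8M+4)\ln R)$. ∎
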